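\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Spt}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

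\title{On $C^1$- and Lipschitz capacities of second order elliptic
equations in $\R^N$, $N\ge3$: a counterexample to a conjecture of
Paramonov and Tolsa.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small In each dimension $N\ge3$ we find second order elliptic
operators with constant complex coefficients whose $C^1$- and Lipschitz
capacities are not comparable to the harmonic ones, and do not even have
the same null sets. For these operators an Ahlfors regular purely
unrectifiable set of codimension one can carry the singularities of a
Lipschitz solution. Unlike in the plane, $C^1$-approximability on a
compact set depends on the operator.

\bigskip
Bibliography: 15 titles.

\bigskip\noindent
{\bf Key words:} elliptic operator with complex coefficients;
$\cL C^1$-capacity; removable singularity; $C^1$-approximation;
reflectionless measure.}

\section{Introduction.}

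Let $\cL=\sum c_{ij}\pa_i\pa_j$ be an elliptic operator in $\R^N$ with
constant complex coefficients and standard fundamental solution $\Phi$.
The $\cL C^1$-capacity of a bounded set $E$ is
$$
\alpha_{1\cL}(E)=\sup\{|\langle\sigma,1\rangle|:\ \Spt\sigma\subset E,\
\Phi*\sigma\in C^1(\R^N),\ \|\nabla\Phi*\sigma\|_\infty\le1\},
$$
where $\sigma$ runs over distributions. Allowing Lipschitz potentials
gives the capacity $\gamma_{1\cL}\ge\alpha_{1\cL}$.

Paramonov and Tolsa \cite{PT} proved that for $N=2$ these capacities are
comparable to the continuous analytic capacity and to the analytic
capacity, whatever $\cL$ is. They also gave a criterion for
$C^1$-approximation in terms of $\alpha_{1\cL}$. They conjectured that
both results extend to $N\ge3$, the first one in the form
\begin{equation}\label{conj}
\alpha_{1\cL}\asymp\alpha_{1\Delta},\qquad
\gamma_{1\cL}\asymp\gamma_{1\Delta}.
\end{equation}

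The approximation criterion was extended by Paramonov \cite{P21}.
D\c{a}browski and Tolsa \cite{DT} described $\gamma_{1\Delta}$
geometrically. Their results give $\gamma_{1\cL}\asymp\gamma_{1\Delta}$
for real coefficients and, with the argument of \cite[\S4.3]{PT},
$\gamma_{1\Delta}\lesssim\gamma_{1\cL}$ for all $\cL$. Mazalov \cite{Maz}
proved the analog of \eqref{conj} for bounded solutions, for all $\cL$.
We show that \eqref{conj} is nevertheless false.

\begin{theorem}\label{th1}
For every $N\ge3$ there is $\delta_N>0$ such that for $0<\delta<\delta_N$
the elliptic operator
$$
\cL=\pa_1^2-(1-i\delta)^2(\pa_2^2+\dots+\pa_N^2)
$$
has the following properties.

(a) There is a compact set $E$ with $\alpha_{1\cL}(E)>0$ and
$\gamma_{1\Delta}(E)=0$.

(b) There is an $(N-1)$-Ahlfors regular compact set $E$ with
$\gamma_{1\cL}(E)>0$ and $\gamma_{1\Delta}(E)=0$.
\end{theorem}

By a theorem of Nazarov, Tolsa and Volberg \cite{NTV1,NTV2}, a compact
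set of finite $\cH^{N-1}$ measure has $\gamma_{1\Delta}=0$ exactly when it
is purely unrectifiable. So (b) shows that their theorem fails for $\cL$.
Its counterpart for singular integrals extends to real variable
coefficients \cite{PPT}, and an extension to higher codimension has been
announced in \cite{OA}. Odd singular integrals that are bounded on purely
unrectifiable sets were constructed from reflectionless measures by Jaye
and Nazarov \cite{JN} and by Mateu and Prat \cite{MP}. Their kernels are
not gradients of fundamental solutions of second order equations.

For a compact set $X$, let $C^1_\cL(X)$ consist of the functions in
$C^1(\R^N)$, bounded together with their gradients, that solve $\cL f=0$
in $X^\circ$. Let $\mathcal A^1_\cL(X)$ be the $C^1$-closure of those that
solve it near $X$. In the plane the equality of these two classes does
not depend on $\cL$ \cite[Corollary 1]{PT}.

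\begin{theorem}\label{th2}
For $\cL$ as in Theorem \ref{th1} there is a compact set $X\subset\R^N$
with $\mathcal A^1_\Delta(X)=C^1_\Delta(X)$ and
$\mathcal A^1_\cL(X)\ne C^1_\cL(X)$.
\end{theorem}

We construct a positive Cantor measure $\mu$ whose field $\nabla\Phi*\mu$,
after adding a fixed polynomial, exerts no net force on any piece of the
Cantor set. Since $\cL$ is close to the wave operator, modulations of a
density with frequencies on the light cone create strong fields. We use
their mean effect to cancel the field already present, as in convex
integration \cite{DS}. We then place the mass where the remaining
oscillation is small, and cut it into separated pieces by random
sampling. The errors are corrected exactly with the help of a device from
the approximation of zonoids by zonotopes \cite{BLM,LT}.

The paper is arranged as follows.

Section 2 studies the fields of modulated densities.

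Section 3 describes one step of the construction.

Section 4 iterates this step and proves Theorem \ref{th1}.

Section 5 contains the proof of Theorem \ref{th2}.

\section{Background.}

Until \S\ref{s43} we have $N=3$, $x=(x_0,x')\in\R\times\R^2$ and
$\cL=\pa_0^2-c^2\Delta_{x'}$, where $c=1-i\delta$. Put
$q_\delta(x)=|x'|^2-c^2x_0^2$. Then
$\Phi=\frac{i}{4\pi c}q_\delta^{-1/2}$. We call $T\sigma=\nabla\Phi*\sigma$
the {\it field} of $\sigma$. The symbol of $T$ is
$\widehat T(\zeta)=i\zeta/(c^2|\zeta'|^2-\zeta_0^2)$. With
$\Gamma=\{q_0=0\}$ and $d(x)=\dist(x,\Gamma)+\delta|x|$ one has
$|q_\delta(x)|\asymp|x|\,d(x)$, so that
\begin{equation}\label{ker}
|\nabla^m\Phi(x)|\le A_m|x|^{-1/2}d(x)^{-m-1/2},\qquad
|\nabla^m\widehat T(\zeta)|\le A_m\,d(\zeta)^{-m-1}.
\end{equation}

We use the parameters
\begin{gather*}
\la=1/\delta,\qquad M=\la^{\varepsilon},\qquad
r=\lfloor\la^{1-\varepsilon^2}\rfloor^{-1},\qquad K=\la r,\qquad
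R=\la^{1/20},\\
p=M\la^{-1/2},\qquad w=M^{-1/4}\la^{-1/2},\qquad\Lambda=M^{1/2}\la^{1/2}.
\end{gather*}
The directions and profiles introduced in this section are fixed first.
Then $\varepsilon>0$ is taken small, and finally $\la$ large. The letters
$A$ and $\kappa$ denote large and small positive constants independent of
$\la$. We write $f\lessapprox g$ if $f\le A'M^Ag$ with $A$ independent of
$\varepsilon$; thus $M^A$ is as small a power of $\la$ as we wish.
{\it Negligible} means $O(\la^{-m})$ for every $m$.

Let $\Om$ be the closed unit ball. Fix a probability density
$\chi\in C_0^\infty(\R^3)$ which is positive exactly in the interior of
$\Om$. Write $\varphi_r=r^{-3}\varphi(\cdot/r)$, and let $\cP$ be the space
of complex polynomials of degree at most $2$.

Let $\cC_\delta\subset\cP^3$ be the complex space of conformal vector
fields of $q_\delta$. It is spanned by the constants, the infinitesimal
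rotations of $q_\delta$, the field $x$, and the fields
$2q_\delta(b,x)x-q_\delta(x)b$. It is invariant under translations and
dilations, and it is $O(\delta)$-close to $\cC_0$. On these generators one
checks that
\begin{equation}\label{conf}
(\psi(x)-\psi(y))\cdot\nabla\Phi(x-y)
=-\tfrac16(\dv\psi(x)+\dv\psi(y))\,\Phi(x-y),\qquad\psi\in\cC_\delta .
\end{equation}

\subsection{Sources with weak fields}

A function $\sigma$ supported in $2\Om$ is {\it quiet with constant} $B$
if $\int\sigma=0$, $\|\sigma\|_{L^1}\le B$, and
\begin{gather}
|\Phi*(u\sigma)|\le B\la^{-1/50}\ \text{ on }3\Om
\qquad\text{for }u=1,x_0,x_1,x_2,\label{q1}\\
|T\sigma(x)|\le\frac{B\la^{-1/50}}{|x|(1+d(x))}
\qquad\text{for }R/2\le|x|\le\la^4.\label{q2}
\end{gather}
Put $G_m(x)=(|x|+r)^{-1/2}(d(x)+r)^{-m-1/2}$. Integrating across the cone
gives
\begin{equation}\label{abs}
\int_{2\Om}G_1(x-z)\,dz\le\frac{A\la^{1/2}}{(1+|x|)(1+d(x))}.
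\end{equation}
We say that $\sigma$ has {\it spectrum in} $U$ if $\widehat\sigma$ is
negligible and rapidly decreasing outside $U$.

\begin{lemma}\label{weak}
(a) If $\Spt\varphi\subset\Om$, then
$|\nabla^m\Phi*\varphi_r|\le A\|\varphi\|_{C^1}G_m$ for $m=0,1$, and
$|T\varphi|\le A\|\varphi\|_{C^1}$.

(b) Let $|\sigma|\lessapprox1$ be supported in $2\Om$ with spectrum in
$U$. If $U$ is a ball of radius $t\ge\la^{1/3}$ at distance at least $t$
from $\Gamma$, then $|T\sigma|\lessapprox\la^{-1/3}$. In this case, and
also when $U=\{|\zeta|\ge\la/K\}$, the left side of \eqref{q1} is
$\lessapprox\la^{-1/6}$ and the left side of \eqref{q2} is negligible.
\end{lemma}

\begin{proof}
(a) Use \eqref{ker}. Near the cone, first move the derivative onto
$\varphi_r$ or $\varphi$.

(b) Cut $\widehat T$ off smoothly near $U$. By \eqref{ker}, in the first
case the resulting kernel is at most $A_mt^2(1+t|x|)^{-m}$. In the second
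it is at most $A_m\la^4(K/|x|)^m$ for large $m$. Also by \eqref{ker}, the
local $L^1$ modulus of continuity of $\Phi$ is $O(|h|^{1/2})$. So $\Phi$ is
locally within $O(\la^{-1/6})$ in $L^1$ of a function with spectrum in
$\{|\zeta|\le\la^{1/3}/2\}$, which gives the bound for the potentials.
\end{proof}

\subsection{Waves on thin sheets}

For a direction $e\in S^1$ put
$$
\om=(1,e),\qquad\xi=(-1,e),\qquad v=(0,e^\perp).
$$
Any three distinct vectors $\om$, or $\xi$, are linearly independent. A
distributional vector field $\psi$ in a ball satisfies
$\pa_\om(\xi\cdot\psi)=0$ for all $e$ exactly when it solves the conformal
Killing equation of $q_0$, that is, when $\psi\in\cC_0$.

Consider two systems $(e_j,t_j)$ and $(e'_j,t'_j)$, $1\le j\le n$, of
points of $S^1\times(0,1)$. They will be used in alternate generations,
and their roles are symmetric. We assume that the pair is {\it generic}:
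every polynomial in all these coordinates, of degree at most $10$ and with
integer coefficients bounded by $H$, either vanishes identically on the
parameter manifold or has modulus at least $\kappa H^{-A}$ at our point.
Almost every pair is generic, by the sublevel set estimate for polynomials
and the Borel--Cantelli lemma.

Put $\theta_j(x)=\la\,\xi_j\cdot x$ and $\eta_j=v_j+t_j\xi_j$, so that
$\eta_j\cdot\om_j=0$ and $\eta_j\cdot v_j=1$. Fix a smooth probability
density $\varpi$ supported in $(-1,1)$ and define the {\it sheets}
$$
S_j(x)=\frac pw\sum_{k\in\Z}\varpi\Big(\frac{\eta_j\cdot x-kp}{w}\Big),
\qquad S=\prod_{j=1}^nS_j\lessapprox1 .
$$
The Fourier modes of $S$ have frequencies $2\pi p^{-1}\sum k_j\eta_j$, and
those with $|k|>M^2$ are negligible. By genericity the other nonzero
frequencies lie at distance at least $\la^{2/5}$ from $\Gamma$ and from the
$\zeta_0$-axis. Similarly, since
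$q_0(\sum k_j\xi_j)=2\sum_{i<j}k_ik_j(e_i\cdot e_j-1)$,
\begin{equation}\label{nonres}
\dist\Big(\sum k_j\xi_j,\Gamma\Big)\ge\kappa|k|^{-A}
\quad\text{if $k\in\Z^n$ has at least two nonzero entries.}
\end{equation}

A density is {\it admissible} if it has the form
$$
\phi(x)=H(x)\,\chi(x)\,g'\big((K\xi'_j\cdot x+\theta^0_j)_{j\le n}\big).
$$
Here $g'$ belongs to a fixed bounded subset of $C^\infty(\mathbb T^n)$
consisting of probability densities, $|H-1|\le AM^{-1/5}$, and
$|\pa^\alpha H|\le A_\alpha K^{|\alpha|}$. Put $\nu=\phi S$. With
$\varkappa(\tau)=e^{-\tau}\tau^{-1/2}$, define
\begin{gather*}
X_j^\pm f(x)=\int_0^\infty\varkappa(\tau)\,\frac1p\int_{-p/2}^{p/2}
f(x\mp\tau\om_j+yv_j)\,dy\,d\tau,\\
X_j^{0\pm}f(x)=\int_0^\infty\varkappa(\tau)f(x\mp\tau\om_j)\,d\tau .
\end{gather*}
All limits below are taken as $\la\to\infty$, uniformly in admissible
$\phi$.

\begin{lemma}\label{equi}
(a) The mean of $S$ over any circle of radius at least $\la^{-1/10}$ in a
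plane $x_0=\mathrm{const}$ is at most $2$. Also
$X_j^\pm|\pa^\alpha S|\le A_\alpha w^{-|\alpha|}$. For fixed continuous
$u$ we have $\int\nu u\to\int\chi u$, and
$X_j^\pm(\nu u)\to X_j^{0\pm}(\chi u)$ uniformly.

(b) Let $X_1,\dots,X_4$ be operators $X_j^\pm$ with four distinct indices,
let $u_1,u_2,u_3$ be smooth, and let $\epsilon>0$. For $|f|\le1$ the
function
$$
X_4\,\nu u_3\,X_3\,\nu u_2\,X_2\,\nu u_1\,X_1(\nu f)
$$
is uniformly within $\epsilon+o(1)$ of a function with $C^1$-norm at most
$A_\epsilon$. Here $A_\epsilon$ depends only on $\epsilon$, $\chi$, the
$u_i$ and a lower bound for the distances between the four directions. The
same holds with $X^0,\chi$ in place of $X,\nu$.
\end{lemma}

\begin{proof}
(a) The first claim follows from the decay of the Bessel function $J_0$.
The factor $S_j$ is constant along $\om_j$ and has mean $1$ in $y$. By
genericity $\prod_{i\ne j}S_i$ has mean $1+o(1)$ on every segment of length
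$\la^{-1/4}$ parallel to $\om_j$. The same holds for wider bumps $\varpi$,
which dominate the derivatives. On such segments $\phi$ is almost
constant, and the range $\tau\le\la^{-1/8}$ contributes
$\lessapprox\la^{-1/16}$. Finally $g'$ averages to $1$ along $\om_j$,
because $\om_j\cdot\sum k_i\xi'_i\ne0$ for $k\ne0$. The limit of
$\int\nu u$ follows from the Fourier expansions of $S$ and $g'$.

(b) By the argument for (a), at the cost of $\epsilon+o(1)$ we may replace
$H$ by $1$ and $\varkappa$ by a function in $C_0^\infty(0,\infty)$ chosen
independently of $g'$. Number the four directions $1,\dots,4$ and absorb
the signs into $\om_i$. We integrate over the paths
$$
x^4=x,\qquad x^{i-1}=x^i-\tau_i\om_i+y_iv_i .
$$
Let $\sum c_i\om_i=0$, where the $c_i\ne0$ are the cofactors. For fixed
$x$, $x^0$ and $y$ there remains one variable $s$, with
$\tau_i=\tau_i^*+sc_i$.

Expand $S$ and $g'$ at $x^1,x^2,x^3$ in Fourier series. The factor $S_m$
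contributes the $s$-frequency $2\pi p^{-1}\eta_m\cdot Z_m$, where
$Z_m=\sum_in_{mi}c_i\om_i$ and the successive differences of the integers
$n_{mi}$ are, up to sign, its three Fourier indices. The coefficient of
$t_m$ in $\eta_m\cdot Z_m$ is $\xi_m\cdot Z_m$. When $e_i=e_{i'}$ we have
$Z_m=(n_{mi}-n_{mi'})c_i\om_i$. So this coefficient vanishes identically
only if the $n_{mi}$ with $i\ne m$ are all equal. If that fails for some
$m$, the total frequency is at least $\la^{2/5}$ by genericity, and the
$s$-integral is negligible. In the remaining terms the sheets do not
oscillate in $s$, and the same reasoning with $\xi'_m$ removes all
nonconstant modes of $g'$.

In what is left, $S_m$ is represented by its constant mode if $m>4$. If
$m\le4$, it is represented by modes $e^{2\pi iky_m/p}$ times a factor
independent of $y$ and $s$. Integration in $y$ removes those with $k\ne0$,
with an error $\lessapprox p$. We obtain
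$\int\mathsf K(x,x^0)(\nu f)(x^0)\,dx^0+o(1)$, where $\mathsf K$ is the
smooth kernel of
$X_4^0\chi u_3X_3^0\chi u_2X_2^0\chi u_1X_1^0$ with the modified
$\varkappa$. Since $\int\nu\le2$, this proves (b).
\end{proof}

The sheets amplify the field of a wave by the factor $M$. Call $f$
{\it $\Lambda$-smooth} if $|\pa^\alpha f|\le A_\alpha M^A\Lambda^{|\alpha|}$
for all $\alpha$.

\begin{lemma}\label{wave}
If $f$ is $\Lambda$-smooth and supported in $2\Om$, then
$|T(fe^{\pm i\theta_j})|\le AM\,X_j^\pm|f|+1$. If also $|f|\le AS$, then
within distance $w$ of $\Spt S$
$$
T(fe^{\pm i\theta_j})=\pm c_0M\,\xi_j\,e^{\pm i\theta_j}X_j^\pm f+O(M^{3/4}),
\qquad c_0=-\tfrac12(2\pi i)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Since $\nabla\Phi$ is odd, it suffices to treat the upper sign. We drop
$j$. Use the formula
$(c|\zeta'|+\zeta_0)^{-1}=i\int_0^\infty e^{-i\tau(c|\zeta'|+\zeta_0)}d\tau$.
For $|\zeta|\le M\Lambda$, Taylor expansion gives
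$$
\widehat T(\la\xi+\zeta)=-\frac12\int_0^\infty e^{-\tau}e^{-i\tau\om\cdot\zeta}
\Big(\xi\,e^{-i\tau(v\cdot\zeta)^2/2\la}+E_\tau(\zeta)\Big)\,d\tau ,
$$
where the $C^4$-norm of $E_\tau$ in the variable $\zeta/(M\Lambda)$ is
$\lessapprox\la^{-1/2}e^{\tau/2}$. Hence, up to $o(1)$,
$$
T(fe^{i\theta})(x)=-\frac\xi2e^{i\theta}\int_0^\infty e^{-\tau}
\Big(\frac{\la}{2\pi i\tau}\Big)^{1/2}
\int e^{i\la y^2/2\tau}f(x-\tau\om+yv)\,dy\,d\tau .
$$
The range $\tau>M^{1/10}$ is negligible. Otherwise, for $|y|\ge p/4$ the
phase has derivative at least $M^{2/5}\Lambda/4$. So we may insert a smooth
cutoff equal to $1$ for $|y|\le p/4$ and to $0$ for $|y|\ge p/2$. As
$\la^{1/2}p=M$, the first claim follows. In the second, only $|y|\le Aw$
contributes, and there
$|e^{i\la y^2/2\tau}-1|\le A\min(1,M^{-1/2}/\tau)$. Averaging $S$ as in
Lemma \ref{equi}(a), we bound the error by $AM^{3/4}$.
\end{proof}

\subsection{The mean force}

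The mean force created by modulations with complex amplitudes is described
by the real-bilinear maps
$$
B_j(a,b)=c_0\,\xi_j\big(\bar a\,X_j^+(\nu b)-a\,X_j^-(\nu\bar b)\big).
$$
Let $B_j^0$ be the same expression with $X^0$ and $\chi$. For large $\la$,
the numbers $\|X_j^\pm\nu\|_\infty$ and the norms of $B_j$ on $C(\Om)$ are
at most a constant $A_1$ depending only on $\chi$. The operators $X_j^\pm$
are transposes of each other, and for $\psi\in\cC_0$ the function
$\xi_j\cdot\psi$ is constant along $\om_j$. Therefore
\begin{equation}\label{cons}
\int\nu\,\psi\cdot B_j(a,a)=O(p)\qquad\text{for }|a|\le1,\ \psi\in\cC_0.
\end{equation}
Here and below, test polynomials $\psi$ have norm at most $1$. We show that
\eqref{cons} is the only obstruction to prescribing the force.

\begin{lemma}\label{base}
There are finitely many distinct directions $e_j$ and smooth functions
$|a_j^0|\le1/4$, $j\in I$, and disjoint sets $I_1,\dots,I_4\subset I$, with
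the following properties.

(i) For each $i$ and $x\in\Om$ the map
$b\mapsto\sum_{j\in I_i}B_j^0(b_j,a_j^0)(x)$ from $\C^{I_i}$ to $\C^3$ is
onto, even if any two indices are omitted.

(ii) Put $D^0b=\sum_{j\in I}(B_j^0(b_j,a_j^0)+B_j^0(a_j^0,b_j))$. Then
$D^0(C(\Om)^I)+\cC_0=C(\Om)^3$.
\end{lemma}

\begin{proof}
Given $x\in\Om$, the line $x+\R\om$ meets the interior of $\Om$ for a
nonempty open set of directions. Let $a\ge0$ be a small bump around an
interior point of this line other than $x$. Exactly one of the numbers
$X^{0\pm}(\chi a)(x)$ is nonzero, so $b\mapsto B^0(b,a)(x)$ has range
$\C\xi$. Five such directions give (i) near $x$. Compactness gives $I_1$,
and likewise $I_2,I_3,I_4$.

Let $\Psi_i(x)$ be a smooth right inverse of the map in (i), and put
$\cK_i^0f=-\sum_{j\in I_i}B_j^0(a_j^0,(\Psi_if)_j)$. Then
$D^0\Psi_i=1-\cK_i^0$, whence
\begin{equation}\label{tele}
D^0(\Psi_1+\Psi_2\cK^0_1+\Psi_3\cK^0_2\cK^0_1+\Psi_4\cK^0_3\cK^0_2\cK^0_1)
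=1-\cK^0_4\cK^0_3\cK^0_2\cK^0_1 .
\end{equation}
The last product is compact by Lemma \ref{equi}(b). So the range of $D^0$
is closed and has finite codimension. Let a vector measure $\mathbf m$
annihilate it under the pairing $\Re\int f\cdot d\mathbf m$. Then
$|\Re\int f\cdot d\mathbf m|=|\Re\int\cK_1^0f\cdot d\mathbf m|\le A\|\chi f\|_\infty$,
so $\mathbf m$ does not charge $\pa\Om$.

If $\Re\int B^0(a,a)\cdot d\mathbf m\ne0$ for some direction and some
smooth $a$, we add this pair to the family, after scaling $a$ and moving
the direction slightly if necessary. This lowers the codimension.
Otherwise fix $e$, put $\mu=c_0\,\xi\cdot\mathbf m$, and consider the
measure
$$
\mathsf H=\varkappa(\tau)\big(\chi(y)\,d\mu(x)-\chi(x)\,d\mu(y)\big)\,d\tau
\quad\text{on the pairs }x=y+\tau\om,\ \tau>0 .
$$
We have $\Re\iint\bar a(x)a(y)\,d\mathsf H=0$ for all $a$, that is,
$\mathsf H+\mathsf H^*=0$. These two measures live on the disjoint sets
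$\{x_0>y_0\}$ and $\{x_0<y_0\}$. Hence $\mathsf H=0$, and $\mu/\chi$ is
invariant along $\om$. As $e$ is arbitrary, $\mathbf m\in\chi\cC_0$. After
finitely many additions the whole annihilator lies in $\chi\cC_0$. No
nonzero element of this space annihilates $\cC_0$, which proves (ii).
\end{proof}

Call a function on $\Om$ {\it regular} if
$|\pa^\alpha f|\le A_\alpha w^{-|\alpha|}$. Call an operator on $C(\Om)$
{\it regular} if it and all its iterated commutators with the $w\pa_i$ are
bounded uniformly in $\la$. By Lemma \ref{equi}(a), the operators
$f\mapsto X_j^\pm(\nu f)$ are regular. Products and uniformly bounded
inverses of regular operators are regular. Such operators preserve regular
functions and $\Lambda$-smooth functions.

\begin{lemma}\label{inv}
There are a constant $A_0$ and a neighborhood of the directions
$(e_j)_{j\in I}$, depending only on the data of Lemma \ref{base}, with the
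following property. Suppose that our generic system contains a family of
directions from this neighborhood, and define $D$ like $D^0$, using $B_j$.
Then for large $\la$ there are regular real-linear operators $\cR$ and $s$
of norm at most $A_0$, with $s(f)\in\cC_0$ and $D\cR f+s(f)=f$ on $\Om$.
\end{lemma}

\begin{proof}
Define $\cK_i$ like $\cK_i^0$, using $B_j$, and put
$\cK=\cK_4\cK_3\cK_2\cK_1$. As in \eqref{tele} we get a regular $\cR_1$
with $D\cR_1=1-\cK+o(1)$. By Lemma \ref{equi}(b), $\cK$ maps the unit ball
into the $1/10$-neighborhood of a fixed bounded subset of $C^1$. So there
is a fixed smooth averaging operator $\mathsf S$ of finite rank and norm
$1$ with $\|\cK-\mathsf S\cK\|\le3/10$. By (ii) there are fixed smooth
operators $\cR_2,s_2$ of finite rank, the second with values in $\cC_0$,
for which $D^0\cR_2+s_2$ is as close to $\mathsf S$ as we wish. This
persists for nearby directions and, by Lemma \ref{equi}(a), for $D$. Thus
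$\|D(\cR_1+\cR_2\cK)+s_2\cK-1\|\le1/2$, and a Neumann series finishes the
proof.
\end{proof}

It is essential that $A_0$ and $A_1$ do not depend on $n$ or on $g'$. We
now fix $\beta>0$ so small that:
\begin{itemize}
\item the map $f\mapsto\sum_{j\in I}B_j((\cR f)_j,(\cR f)_j)$ has Lipschitz
constant at most $1/5$ on the ball $\|f\|_\infty\le5\beta$, and
$5A_0\beta\le1/12$;
\item for large $\la$, property (i) for $B_j$ and Lemma \ref{inv} remain
true, with uniform bounds, when the $a_j^0$ are changed by regular
functions of modulus at most $5A_0\beta$.
\end{itemize}

Next we cancel the force of the amplitudes $a_j^0$ themselves. For smooth
$a$, the sum $\sum_{|k|\le m}B^0(e^{ikx_0}a,e^{ikx_0}a)(x)$ equals
$$
c_0\xi\int_0^2\varkappa(\tau)\frac{\sin(m+\frac12)\tau}{\sin\frac\tau2}
\Big(\bar a(x)(\chi a)(x-\tau\om)-a(x)(\chi\bar a)(x+\tau\om)\Big)d\tau .
$$
The bracket is $O(\tau)$, so the sum tends to $0$ uniformly on $\Om$ by the
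Riemann--Lebesgue lemma. We add to the family $I$ the pairs
$(e_j,e^{ikx_0}a_j^0)$, $0<|k|\le m$, and call the result a {\it packet}.
For large $m$ its amplitudes, still denoted $a_j^0$, satisfy
$|\sum B_j^0(a_j^0,a_j^0)|<\beta/2$.

Each of our two systems will consist of $J$ copies of the packet, with the
directions moved slightly to make the pair generic. Then Lemma \ref{inv}
applies to each copy, and for large $\la$
\begin{equation}\label{packet}
\Big|\sum_{j\in\text{one copy}}B_j(a_j^0,a_j^0)\Big|\le\beta\quad\text{on }\Om.
\end{equation}
The number $J$ is fixed by the next lemma. We put $F=JM$, and from now on
$I$ refers to the first copy.

\subsection{Distribution of the phases}

For $\ba=(a_j,Y_j^+,Y_j^-)_{j\le n}$ with $|a_j|\le1/3$ and
$|Y_j^\pm|\le A_1$, and for $\theta\in\mathbb T^n$, put
$$
V(\theta;\ba)=\frac{c_0}J\sum_{j=1}^n\xi_j
\Big((e^{i\theta_j}-\bar a_j)Y_j^+-(e^{-i\theta_j}-a_j)Y_j^-\Big).
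$$

\begin{lemma}\label{phase}
If $J$ is large, there are probability densities $g(\theta;\ba)$ on
$\mathbb T^n$, smooth in $(\theta,\ba)$, with marginals
$1+2\Re(a_je^{i\theta_j})$ and with $|V|\le\beta/2$ on $\Spt g$. There are
also smooth real functions $h(\theta;\ba,b)$, real-linear in $b\in\C^n$,
such that $hg$ has marginals $2\Re(b_je^{i\theta_j})$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote expectation for the density $\pi=\prod\pi_j$, where
$\pi_j=1+2\Re(a_je^{i\theta_j})$. Let $0\le Z\le1$ be a smooth function of
$V$, equal to $1$ for $|V|\le\beta/4$ and to $0$ for $|V|\ge\beta/2$. The
terms of $V$ are independent, centered and $O(1/J)$, and $n=O(J)$. By
Hoeffding's inequality, $\mathbb E(1-Z\,|\,\theta_j)\le Ae^{-\kappa J}$.

The operator $\mathsf Pu=\sum_j\mathbb E(u|\theta_j)-(n-1)\mathbb Eu$
projects onto the sums of functions of one variable, and it preserves the
marginals of $u\pi$. On $C(\mathbb T^n)$ the operator
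$W\mapsto\mathsf P((1-Z)W)$ has norm at most $2nAe^{-\kappa J}\le1/4$. So
for any smooth sum $W_0$ of functions of one variable we can solve
$$
W=W_0+\mathsf P((1-Z)W).
$$
Differentiating this equation shows that $W$ is smooth in $\theta$ and
$\ba$. Since $\mathsf P(ZW)=W_0$, the densities $ZW\pi$ and $W_0\pi$ have
the same marginals. For $W_0=1$ we get $W\ge1/2$, and we set $g=ZW\pi$. For
$W_0=\sum2\Re(b_je^{i\theta_j})/\pi_j$ we get a solution $W_b$, and we set
$h=W_b/W$.
\end{proof}

The functions $g$ for the other system, together with the constant $1$,
form the set of profiles $g'$ in the definition of admissible densities.

\section{One step of the construction.}

Given a point $z$ and a parameter $\ba$, put
$$
\phi_z(x)=\chi_r(x-z)\,g(\theta(x);\ba),\qquad V_z(x)=V(\theta(x);\ba).
$$
A {\it control} is an element $b\in\cP^I$, extended by zero to the other
indices. It defines the multiplier
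$h_{z,b}(x)=h\big(\theta(x);\ba,b(\frac{x-z}r)\big)$. Let $\cH_z$ be the
space of sums of such a multiplier and a real constant, normed by the
coefficients. Write $\psi_z=\psi(\frac{\cdot-z}r)$. Expanding in Fourier
series in $\theta$, we get for $\psi\in\cP^3$, up to negligible errors,
\begin{equation}\label{two}
\int\phi_z=1,\quad\int h_{z,b}\phi_z=0,\quad\int\psi_z\cdot V_z\,\phi_z=0,
\quad\int\psi_z\cdot V_z\,h_{z,b}\,\phi_z=\int\chi\,\psi\cdot\Pi_zb,
\end{equation}
where $\Pi_zb=J^{-1}c_0\sum_{j\in I}\xi_j(\bar b_jY_j^+-b_jY_j^-)\in\cP^3$.

\begin{prop}\label{step}
Let $\phi$ be admissible and $m_0=\vartheta r^2$ with
$1/2\le\vartheta\le1$. Let $P$ be a vector field on $3\Om$ such that
$$
|\pa^\alpha P|\le A_\alpha K^{|\alpha|+1},\qquad
|P|\le2\beta\ \text{ on }\Spt\phi,\qquad
\int\phi\,\psi\cdot P=0\ \text{ for }\psi\in\cC_\delta .
$$
Let $\mathcal U\ni1$ be a normed space of real functions, of bounded
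dimension, with $\|1\|\le A$ and
$|\pa^\alpha u|\le A_\alpha K^{|\alpha|}\|u\|$. Then there are
$Rr$-separated points $z_i\in\Spt\phi$ and parameters $\ba_i$ with the
following properties, where $\phi_i=m_0\phi_{z_i}$.

(a) $m_0\sum u(z_i)=\int\chi u+o(1)$ for fixed smooth $u$. For
$|x|\le\la^2$ and $r\le t\le D$,
$$
\#\{i:\ |z_i-x|\le D,\ \dist(z_i-x,\Gamma)\le t\}
\lessapprox r^{-2}\,t\min(D,1).
$$

(b) There is a linear map $\cE(u\phi)=\sum_i(u(z_i)+\gamma(u))\phi_i$,
$u\in\mathcal U$, with $|\gamma(u)|\le\la^{-3/5}\|u\|$. The difference
$\cE(u\phi)-u\phi$ is quiet with constant $A\|u\|$, and its field is at
most $AF\|u\|$ on $3\Om$. Moreover,
$$
P+F^{-1}T(\cE\phi-\phi)=V_{z_i}+O(M^{-1/4})\quad\text{on }B(z_i,3r).
$$

(c) For any $f_i\in\cP^3$ with $|f_i|\le1$ there are $s\in\cC_0$ and
$h_i\in\cH_{z_i}$, $\|h_i\|\le K$, such that $\sigma=\sum h_i\phi_i$ is
quiet with constant $K$, $|T\sigma|\le KF$ on $3\Om$, and for all $i$ and
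$\psi\in\cP^3$
$$
\int\psi_{z_i}\cdot(h_iV_{z_i}+F^{-1}T\sigma)\,\phi_{z_i}
=\int\chi\,\psi\cdot(f_i-s(z_i))+O(KM^{-1/4}).
$$
\end{prop}

We first prove the analogs of (b) and (c) with the sums over $i$ replaced
by integrals against $\nu$.

\subsection{The continuous model}

Composing $P$ with a smooth truncation, we get a regular $\widetilde P$ with
$|\widetilde P|\le3\beta$ and $\widetilde P=P$ on $\Spt\phi$. For each copy
of the packet consider the equation
$$
f=-\widetilde P-\sum B_j(a_j^0,a_j^0)-\sum B_j((\cR f)_j,(\cR f)_j),
$$
where $\cR f$ is extended by zero to the added indices. By \eqref{packet}
and the choice of $\beta$, it has a solution with $\|f\|_\infty\le5\beta$.
Differentiating the Picard iterates shows, by induction on the order, that
$f$ is regular. The amplitudes $a_j=a_j^0+(\cR f)_j$ satisfy
$\sum B_j(a_j,a_j)=-\widetilde P-s(f)$. Test this against $\nu\psi$ with
$\psi\in\cC_0$. The hypothesis on $P$ gives
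$\int\nu\,\psi\cdot\widetilde P=O(\delta)$, so $s(f)=O(p)$ by \eqref{cons}.
Averaging over the copies,
\begin{equation}\label{bal}
P+\frac1J\sum_{j=1}^nB_j(a_j,a_j)=O(p)\quad\text{on }\Spt\phi .
\end{equation}
To each $z\in\Om$ we attach the parameter $\ba(z)$ formed by $a_j(z)$,
$Y_j^+=X_j^+(\nu a_j)(z)$ and $Y_j^-=X_j^-(\nu\bar a_j)(z)$. For
$\|u\|\le1$ and for a measurable control $b(z)$ with $|b|\lessapprox1$, put
$$
\sigma^u=\int u(z)\phi_z\,\nu(z)\,dz,\qquad
\sigma_b=\int h_{z,b(z)}\phi_z\,\nu(z)\,dz .
$$

Expand $g$ and $hg$ in Fourier series. Then $\sigma^u$ and $\sigma_b$ become
sums of terms $e^{ik\cdot\theta(x)}$ times an envelope. Each envelope is a
sum of convolutions of bounded functions with functions $(\varphi\chi)_r$,
$\varphi\in\cP$, so it has spectrum in $\{|\zeta|\le\la K^{-1/2}\}$. Take
$\kappa$ small. The terms with $|k|>K^\kappa$ are negligible. By
\eqref{nonres}, the other terms with two or more nonzero entries in $k$ fall
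under the first case of Lemma \ref{weak}(b). By Lemma \ref{phase} only two
kinds of terms remain.

First, there are the terms with $e^{\pm i\theta_j}$, which fall under the
second case of Lemma \ref{weak}(b). In $\sigma^u$ their envelopes are
$\chi_r*(u\nu a_j)$ and its conjugate.

Second, $\sigma^u$ contains the term $\chi_r*(u\phi S)$. The nonconstant
modes of $S$ fall under the first case of Lemma \ref{weak}(b), while
$\chi_r*(u\phi)-u\phi=O(rK^2)$ in $C^1$.

Together with \eqref{abs}, this shows that $\sigma^u-u\phi$ and $\sigma_b$
have negligible integrals and satisfy \eqref{q1} and \eqref{q2} with $B=1$.
Convolution with $\chi_r$ changes a $\Lambda$-smooth envelope by
$\lessapprox r\Lambda$. So Lemma \ref{wave} and \eqref{bal} give
$|T(\sigma^u-u\phi)|\le AF$ and
\begin{equation}\label{field}
P+F^{-1}T(\sigma^1-\phi)=V_z+O(M^{-1/4})\quad\text{on }B(z,3r),
\ z\in\Spt\nu .
\end{equation}

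In the rest of this section, {\it cubes} are the cubes of a fixed grid of
side $\la^{-3/5}$.

\begin{lemma}\label{ctrl}
Let $f:\Om\to\cP^3$ be measurable with $|f|\le1$.

(a) There are a control $b=O(\log\la)$, a field $s\in\cC_0$ and a
$\Lambda$-smooth $U:\Om\to\C^3$, with $|s|,|U|\le A$, such that
$\Pi_zb(z)+U(z)+s(z)=f(z)$, $|T\sigma_b|\le AF$, and
$$
F^{-1}\int\psi_z\cdot T\sigma_b\,\phi_z=\int\chi\,\psi\cdot U(z)+O(M^{-1/4}),
\qquad z\in\Spt\nu,\ \psi\in\cP^3 .
$$

(b) If the means of $\nu f$ over all cubes are at most $\la^{-1/20}$ in
modulus, there is a control $b=O(\log\la)$ with $\Pi_zb(z)=f(z)$ and
$|T\sigma_b|\le AM^{3/4}$.
\end{lemma}

\begin{proof}
Only the terms with $e^{\pm i\theta_j}$ matter. Extend $f$ by zero. A
smooth partition of unity in frequency splits it into $O(\log\la)$ bounded
pieces, $f=f_0+\sum_lf_l+f_\infty$. Here $f_0=\varphi*f$, with $\varphi$ a
Schwartz mollifier of scale $1/\Lambda$. Each $f_l$ has spectrum in a ball
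$B(\zeta_l,\kappa'|\zeta_l|)$, where $\kappa'$ is a small constant and
$\Lambda\le|\zeta_l|\le4\la K^{-1/2}$. The spectrum of $f_\infty$ lies in
$\{|\zeta|\ge2\la K^{-1/2}\}$. By (i), $\Pi_z$ has a regular right inverse
$\Psi(z)$.

The control $\Psi f_\infty$ gives negligible envelopes.

For $f_l$, all but at most two $j\in I$ satisfy
$|\om_j\cdot\zeta_l|\ge\kappa|\zeta_l|$. Apply to $f_l$ a regular right
inverse of $\Pi_z$ that uses only these indices. The envelopes then have
spectrum in $\pm B(\zeta_l,2\kappa'|\zeta_l|)$, because
$\Lambda w=M^{1/4}$. Since
$q_0(\la\xi_j+\zeta)=2\la\,\om_j\cdot\zeta+q_0(\zeta)$, the first case of
Lemma \ref{weak}(b) applies if $\kappa'\ll\kappa$. So these controls have
field $o(1)$.

It remains to treat $f_0$. For (a), write $f_0(z)=f'(z)+f''(z)$, where
$f'(z)\in\C^3$ and the polynomial $f''(z)$ has $\chi$-mean zero. The
envelopes of the control $\Psi f''$ are $\lessapprox r\Lambda$, so its field
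is $O(1)$. To $Jf'$ apply Lemma \ref{inv} with the amplitudes $a_j$. It
gives $\Lambda$-smooth constant polynomials $b_j(z)$ and $s\in\cC_0$ with
$$
\Pi b+U+s=f',\qquad U=J^{-1}\sum_{j\in I}B_j(a_j,b_j).
$$
Lemma \ref{wave} and the marginals of $g$ give the claims on $T\sigma_b$.

For (b), use the control $\Psi f_0$. By Lemma \ref{wave} its field is at
most $AM\max_j\|X_j^\pm(\nu|f_0|)\|_\infty+A$. The hypothesis gives
$|\varphi*(\nu f)|\le A\la^{-1/20}$. Moreover,
$$
|\nu f_0-\varphi*(\nu f)|(x)\le
\int|\varphi(y)|\,|y|\int_0^1|\nabla\nu|(x-ty)\,dt\,dy .
$$
By Lemma \ref{equi}(a), $X_j^\pm$ applied to the right side is at most
$A/(\Lambda w)=AM^{-1/4}$.
\end{proof}

\subsection{Sampling}

A {\it test} is a measurable map $\ell$ from $\Om$ to a fixed space
$\R^{d_0}$, together with a majorant $G\ge|\ell|$ such that
$G(z)\le AR^2G(z')$ for $|z-z'|\le Rr$. Put
$$
\operatorname{err}(G)=\log\la\,\Big(r\|G\|_{L^2(\nu)}+r^2\sup_\Om G
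+\la^{-2/3}\|G\|_{L^1(\nu)}\Big).
$$

\begin{lemma}\label{samp}
Given at most $\la^A$ tests, there are $Rr$-separated points
$z_i\in\Spt\nu$ that satisfy the counting bound of Proposition
\ref{step}(a) and have the following properties.

(a) $|m_0\sum\ell(z_i)-\int\ell\,\nu|\le A\operatorname{err}(G)$ for all
tests.

(b) For every measurable $b:\Om\to[-1,1]^{d_0}$ there are
$b_i\in[-1,1]^{d_0}$ such that
$$
\Big|m_0\sum\ell(z_i)\cdot b_i-\int\ell\cdot b\,\nu\Big|
\le A\operatorname{err}(G)\quad\text{for all tests.}
$$
Conversely, for every such family $(b_i)$ there is such a function $b$.
\end{lemma}

\begin{proof}
Take $\lceil m_0^{-1}\int\nu\rceil$ independent points with law proportional
to $\nu$. Bernstein's inequality and a union bound give (a) with
probability $1-o(1)$. They also give the counting bound, for a fine net of
points $x$ and dyadic $t,D$, which suffices.

Statement (b) compares two convex bodies in the maximum norm weighted by
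$1/\operatorname{err}(G)$. So it suffices to compare their support
functions. These are $m_0\sum_i|\ell_y(z_i)|_1$ and $\int|\ell_y|_1\,\nu$,
where $\ell_y=\sum_\ell y_\ell\,\ell/\operatorname{err}(G)$ and
$\sum|y_\ell|\le1$. We use symmetrization and the contraction principle
\cite[Lemma 6.3, Theorem 4.12]{LT}. The latter says that, for independent
signs $\epsilon_i$,
$$
\mathbb E\sup_{t\in\mathsf T}\Big|\sum\epsilon_i|t_i|\Big|
\le2\,\mathbb E\sup_{t\in\mathsf T}\Big|\sum\epsilon_it_i\Big|
$$
for any bounded set $\mathsf T$ of real vectors. Hence the expected
supremum over $y$ of the difference of the support functions is at most
$$
A+A\,\mathbb E\max_\ell
\frac{|m_0\sum\epsilon_i\ell(z_i)|}{\operatorname{err}(G)} .
$$
This is bounded, by Bernstein's inequality. So (b) holds with probability
at least $9/10$.

Finally discard each point that lies within $Rr$ of an earlier one. Let
$W_i=G(z_i)$ if $z_i$ is discarded, and $W_i=0$ otherwise. Given the earlier
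points, the expectation of $W_i$ is
$\lessapprox(Rr)^3R^2\sum_{i'<i}G(z_{i'})$. By the exponential martingale
inequality, with probability $1-o(1)$ and for all tests, $\sum W_i$ is at
most twice the sum of these conditional expectations plus
$A\log\la\sup G$. The same inequality bounds $\sum G(z_i)$. Since
$rR^5\lessapprox\la^{-3/4}$, we get
$m_0\sum W_i\le A\operatorname{err}(G)$. So (a) and (b) survive the removal.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

Let $\varphi^z$ be $u(z)\phi_z$, with $u=1$ or $u$ in a basis of
$\mathcal U$, or the vector of the functions $h_{z,b}\phi_z$ with $b$ in a
basis of controls. We use the following tests, with $x$ in a
$\la^{-10}$-net; the estimates then extend to all $x$ in the stated ranges.

1. $T\varphi^z(x)$ for $x\in3\Om$, with $G=AKG_1(x-z)$. In each plane
$x_0=\mathrm{const}$ the function $G_1^2$ is radial and has integral at most
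$Ar^{-2}$. Circles of radius less than $\la^{-1/10}$ contribute
$\lessapprox\la^{-1/10}r^{-2}$ to $\int G_1^2(x-z)\nu(z)\,dz$. By Lemma
\ref{equi}(a) this integral is therefore at most $Ar^{-2}$. With
\eqref{abs} we get $\operatorname{err}(G)\le K^2$.

2. $T\varphi^z(x)$ for $R/2\le|x|\le\la^4$, with the same $G$. If
$d(x)\le10$, the first two terms of $\operatorname{err}(G)$ are
$\lessapprox|x|^{-3/2}$, because $d(x-z)\ge\delta|x|/2$. If $d(x)>10$, then
$G$ is essentially constant on $\Om$. In both cases \eqref{abs} gives
$\operatorname{err}(G)\lessapprox R^{-1/2}|x|^{-1}(1+d(x))^{-1}$.

3. $\int\varphi^z$ with $G=A$, and the potentials in \eqref{q1} with
$G=AKG_0(x-z)$. Here $\operatorname{err}(G)\lessapprox\la^{-2/3}$.

4. $|C|^{-1}1_C(z)$ and $|C|^{-1}1_C(z)\Pi_z$ for each cube $C$, with
$G=A|C|^{-1}(1+\la^{3/5}\dist(z,C))^{-2}$. Here
$\operatorname{err}(G)\lessapprox\la^{-1/15}$.

5. The tests for controls listed above, composed with the orthogonal
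projection onto $\ker\Pi_z$.

Take the points of Lemma \ref{samp} and put $\ba_i=\ba(z_i)$. Part (a)
follows from the tests 4. For (b), choose $\gamma(u)$ so that $\cE$
preserves integrals. The tests 3 give
$|\gamma(u)|\lessapprox\la^{-2/3}\|u\|$. By \eqref{abs} this correction is
harmless. Then (b) follows from Lemma \ref{samp}(a) and the properties of
$\sigma^u$, including \eqref{field}.

For (c), call a discrete control $(b_i)$ and a measurable control $b$
{\it matched} if they are related as in Lemma \ref{samp}(b), after scaling
by their size. By the tests 5, a control with values in $\ker\Pi_z$ can be
matched by one with $b_i\in\ker\Pi_{z_i}$.

Match $(\Psi(z_i)f_i)$ with a measurable control, and let $f$ be its image
under $\Pi$. Apply Lemma \ref{ctrl}(a) to $f$, obtaining $b,U,s$, and match
$b$ with $(b_i)$. The remainders
$$
f_i^*=f_i-\Pi_{z_i}b_i-U(z_i)-s(z_i)
$$
are $O(\log\la)$. The function $U+s$ varies by $\lessapprox\la^{-1/10}$ on a
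cube. So the tests 4 give
$m_0|C|^{-1}|\sum_{z_i\in C}f_i^*|\lessapprox\la^{-1/15}$.

Now match $b_i^*=\Psi(z_i)f_i^*$ with a measurable control $b^*$. Lemma
\ref{ctrl}(b) applies to $\Pi b^*$ after scaling. It gives $b^\sharp$ with
$\Pi b^\sharp=\Pi b^*$ and $|T\sigma_{b^\sharp}|\le AM^{3/4}\log\la$. Match
$b^\sharp-b^*$ with $b_i^\flat\in\ker\Pi_{z_i}$.

The control $\tilde b_i=b_i+b_i^*+b_i^\flat$ is $O(\log^2\la)$ and satisfies
$$
\Pi_{z_i}\tilde b_i+U(z_i)+s(z_i)=f_i .
$$
On all tests it agrees with $b+b^\sharp$ up to
$A\log^2\la\operatorname{err}(G)$. Let $h_i$ be $h_{z_i,\tilde b_i}$ minus
the negligible constant that makes $\int h_i\phi_i=0$. Then (c) follows from
\eqref{two}, Lemma \ref{ctrl}(a) and the bounds \eqref{q1}, \eqref{q2} for
$\sigma_{b+b^\sharp}$. \qed

\section{Proof of Theorem \ref{th1}.}

\subsection{Preliminaries}

Fix numbers $\Theta_0=1$ and $\Theta_{j+1}\in[\Theta_j/2,\Theta_j]$. We
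construct families $\cD_j$ of closed balls of radius $r^j$, with
$\cD_0=\{\Om\}$. The {\it units of} $Q\in\cD_j$ are obtained by rescaling
$Q$ to $\Om$ and dividing masses by $\Theta_jr^{2j}$; fields are then divided
by $\Theta_j$. No constant below depends on the generation.

The children of $Q$ will be the balls $B(z_i,r)$ given by Proposition
\ref{step} in the units of $Q$, with $\vartheta=\Theta_{j+1}/\Theta_j$ and
with the two systems of directions used alternately. A child $Q'$ carries
the density $\phi_{Q'}=\phi_i$, the space $\cH_{Q'}=\cH_{z_i}$ and the field
$V_{Q'}=V_{z_i}$. In its own units $\phi_{Q'}$ is admissible and
$|V_{Q'}|\le\beta$ on $\Spt\phi_{Q'}$. For the root we take
$\phi_\Om=\chi$, $\cH_\Om=\R$ and $V_\Om=0$.

An element $\sigma\in\cM_l$ is a density $\sum_{Q\in\cD_l}H_Q\phi_Q$,
$H_Q\in\cH_Q$, together with an external field $s\in\cC_0$. Put
$$
\cT\sigma=F^{-1}T\sigma+s,\qquad
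\|\sigma\|=|s|+\max_Q\|H_Q\|+\Theta_l^{-1}\max_Q\sup_{3Q}|\cT\sigma| .
$$
For $\sigma,\tau\in\cM_l$ and $Q\in\cD_j$, $j\le l$, define in the units of
$Q$ the functional
$$
\cF_Q(\sigma,\tau):\ \psi\in\cC_\delta\ \longmapsto\
\frac12\int_{2Q}\psi\cdot(\cT\sigma\,d\tau+\cT\tau\,d\sigma).
$$
Let $\cF_j=(\cF_Q)_{Q\in\cD_j}$, with the maximum norm. The functional of a
ball is a rescaled sum of those of its children, so
$|\cF_{j-1}|\le A|\cF_j|$.

\begin{lemma}\label{far}
Let $Q\in\cD_l$. The following hold on $3Q$, in the units of $Q$.

(a) If $\sigma_{Q'}$ is quiet with constant $1$ in the units of $Q'$ for each
$Q'\in\cD_l$, then $\sum_{Q'\ne Q}|T\sigma_{Q'}|\le\la^{-1/60}$.

(b) $|\pa^\alpha\cT\sigma|\le A_\alpha K^{|\alpha|+1}\|\sigma\|$ for
$\sigma\in\cM_l$.
\end{lemma}

\begin{proof}
Fix $x\in3Q$ and let $r^{-i}\le D<r^{-i-1}$. By Proposition \ref{step}(a),
each ball has at most $3r^{-2}$ children, and $\lessapprox(Dr^i)^2$ balls of
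radius $r^{-i}$ lie within distance $AD$ of $x$. Hence
\begin{equation}\label{count}
\#\{Q'\in\cD_l:\ \dist(x,Q')\le D\}\lessapprox3^iD^2\le D^{2.1}.
\end{equation}
Suppose also that $D\le\la^4$ and $\max(1,\delta D)\le t\le D$. We claim that
$\lessapprox Dt$ of these balls lie within $t$ of $x+\Gamma$. If
$t\ge r^{-i}$, they descend from $\lessapprox Dr^i\cdot tr^i$ balls of radius
$r^{-i}$. If $t<r^{-i}$, they descend from $\lessapprox Dr^i$ such balls.
Each of those has $\lessapprox r^{-2}\cdot tr^i$ relevant children, since
$tr^i\ge r/K$. Counting descendants proves the claim in both cases.

Summing \eqref{q2} over dyadic values of $D$ and $t$ now gives a total
$\lessapprox\la^{-1/50}$. At distances $D>\la^4$ we use
$\int\sigma_{Q'}=0$, the bound $|\nabla^2\Phi|\le A\la^{5/2}D^{-3}$, and
\eqref{count}. This proves (a).

The same bound for $\nabla^2\Phi$ and \eqref{count} give
$|\nabla^m\cT\sigma|\le A_m\la^3K^{m+1}\|\sigma\|$ for $m\ge1$. Interpolating
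between this, with $m$ large, and $|\cT\sigma|\le\|\sigma\|$ gives (b).
\end{proof}

Say that $\sigma'\in\cM_{l+1}$ {\it refines} $\sigma\in\cM_l$ {\it with
constant} $B$ if they have the same external field,
$\|\sigma\|,\|\sigma'\|\le B$, and for each $Q\in\cD_l$ the restriction of
$\sigma'-\sigma$ to $2Q$ is quiet with constant $B$ in the units of $Q$.

\begin{lemma}\label{up}
There is an absolute constant $\kappa>0$ such that, with
$\rho=\la^{-\kappa}$, the following holds. If $\sigma',\tau'$ refine
$\sigma,\tau\in\cM_l$ with constant $1$, then
$$
|\cF_j(\sigma',\tau')-\cF_j(\sigma,\tau)|\le\rho^{2(l-j+1)},\qquad j\le l .
$$
\end{lemma}

\begin{proof}
Split the fields in $\cF_Q$ into the interior part, created in $2Q$, and the
exterior part, which includes the external field. By \eqref{conf}, the
interior part of $\cF_Q(\sigma,\tau)$ is
$$
-\frac1{12F}\iint_{2Q\times2Q}(\dv\psi(x)+\dv\psi(y))\,\Phi(x-y)\,
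d\sigma(x)\,d\tau(y).
$$

Let $j=l$. By \eqref{q1} the interior part changes by $O(\la^{-1/50})$. The
exterior fields change by at most $\la^{-1/60}$, and their $C^2$-norms before
the change are at most $AK^3$ (Lemmas \ref{far} and \ref{weak}(a)). For a
quiet $\sigma_0$ with constant $1$ and $\varphi$ supported in $3\Om$,
$$
\Big|\int\varphi\,\sigma_0\Big|=\Big|\int\cL\varphi\;\Phi*\sigma_0\Big|
\le A\la^{-1/50}\|\varphi\|_{C^2}.
$$
So $\cF_l$ changes by $O(\la^{-1/60})$, and hence $\cF_j$ changes by at most
$A^{l-j+1}\la^{-1/60}$.

For large $l-j$ a crude estimate is better. Put $t=r^{l-j}$ and work in the
units of $Q\in\cD_j$. The differences $\sigma'-\sigma$ and $\tau'-\tau$ are
sums of pieces of diameter at most $4t$, with integral zero and $L^1$-norm
at most $t^2$. Use \eqref{count}, the bounds
$|\nabla^m\Phi(x)|\le\la^3|x|^{-m-1}$ for $m\le2$, and \eqref{q1} for the
nearest piece. On the supports, the interior potentials and the exterior
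fields then change by at most $\la^5t^{0.9}$. The exterior fields have
$C^1$-norm at most $\la^5t^{-0.1}$ on $2Q$, since $|\cT\sigma|,|\cT\tau|\le1$
on the supports. The masses in $2Q$ are at most $\la t^{-0.1}$. So $\cF_j$
changes by at most $\la^{7}t^{1/2}$. The two bounds together give the lemma.
\end{proof}

We may assume that $\varepsilon$ is so small that $\rho\le1/M$.

\subsection{Construction of the measure}

After stage $k$ we shall have $\cD_0,\dots,\cD_k$, linear maps
$\cE:\cM_l\to\cM_{l+1}$ for $l<k$, and elements $\mu_l\in\cM_l$, $l\le k$.
Later stages change the $\mu_l$ slightly, but not the balls, their data or
the maps $\cE$. We maintain the following properties.
\begin{itemize}
\item[(1)] $\cE\sigma$ refines $\sigma$ with constant $A\|\sigma\|$.
\item[(2)] For $Q\in\cD_l$, the coefficient $H_Q$ of $\mu_l$ satisfies
$\|H_Q-1\|\le M^{-1/5}$, and $|\cT\mu_l-V_Q|\le M^{-1/5}$ on $3Q$ in the
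units of $Q$. The external field has norm at most $M^{-1/5}$, and
$\mu_{l+1}-\cE\mu_l$ refines $0$ with constant $M^{-1/5}$.
\item[(3)] $\cF_k(\mu_k,\mu_k)=0$.
\end{itemize}
The pairing $\int\chi\,\psi\cdot s$ between $\cC_\delta$ and $\cC_0$ is
uniformly nondegenerate. So at stage $0$ we can take the density $\chi$ with
an external field $s=O(1/F)$.

Suppose that stage $k-1$ is complete. For $Q\in\cD_{k-1}$ apply Proposition
\ref{step} with
$$
\phi=H_Q\phi_Q,\qquad P=\cT\mu_{k-1},\qquad\mathcal U=H_Q^{-1}\cH_Q .
$$
Its hypotheses hold by (2), (3) and Lemma \ref{far}(b). This defines $\cD_k$
and $\cE$, and (1) follows from Proposition \ref{step}(b) and Lemma
\ref{far}(a). Put $\mu_k=\cE\mu_{k-1}$. It satisfies the bounds in (2) with
$O(M^{-1/4})$ in place of $M^{-1/5}$.

Write $\cF_j^*=\cF_j(\mu_k,\mu_k)$. By \eqref{two},
$|\cF_k^*|\le AM^{-1/4}$. By (3) and Lemma \ref{up},
$|\cF_j^*|\le A\rho^{2(k-j)}$ for $j<k$. So
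$$
\mathcal N:=\max_{j\le k}\rho^{j-k}|\cF_j^*|\le AM^{-1/4}.
$$
We describe a correction that halves $\mathcal N$ as long as (2) holds.

Let $1\le j\le k$. In each ball of $\cD_{j-1}$ apply Proposition
\ref{step}(c), with polynomials $f_i$ that represent $-\cF_j^*$. We get
$\tau^j\in\cM_j$, which refines $0$ with constant $AK|\cF_j^*|$. Let
$(\tilde\mu_l)$ be any sequence that satisfies (2). Then
$2\cF_j(\tilde\mu_j,\tau^j)+\cF_j^*$ equals the contribution of the fields
$s$ in Proposition \ref{step}(c), up to $O(KM^{-1/5}|\cF_j^*|)$. To bound
such a field, sum this identity over the children of one ball. By Lemma
\ref{up}, $\cF_{j-1}(\tilde\mu_j,\tau^j)=O(K\rho^2|\cF_j^*|)$. By
Proposition \ref{step}(a), the terms with $s$ add up to
$-\int\chi\,\psi\cdot s+o(|s|)$. Hence
$|s|\le A|\cF_{j-1}^*|+AKM^{-1/5}|\cF_j^*|$, and
\begin{equation}\label{diag}
|2\cF_j(\tilde\mu_j,\tau^j)+\cF_j^*|
\le A|\cF_{j-1}^*|+AKM^{-1/5}|\cF_j^*| .
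\end{equation}
For $j=0$, let $\tau^0$ consist of an external field alone, of size
$O(|\cF_0^*|)$, such that the left side of \eqref{diag} vanishes.

Replace each $\mu_l$ by $\mu_l'=\mu_l+\sum_{j\le l}\cE^{l-j}\tau^j$. By (1),
\begin{equation}\label{move}
\|\mu_l'-\mu_l\|\le K\sum_{j\le l}A^{l-j+1}|\cF_j^*|
\le AK\mathcal N\rho^{k-l}.
\end{equation}
With $\tilde\mu_l=(\mu_l+\mu_l')/2$ we have
$$
\cF_i(\mu_k',\mu_k')=\cF_i^*+\sum_{j\le k}2\cF_i(\tilde\mu_k,\cE^{k-j}\tau^j).
$$
Estimate each term by telescoping over the levels and applying Lemma
\ref{up}, with $\tau^j$ regarded as $0$ at the levels before $j$.
\begin{itemize}
\item A term with $j>i$ is at most $AK\rho^{2(j-i)}|\cF_j^*|$.
\item The term with $j=i$ differs from $2\cF_i(\tilde\mu_i,\tau^i)$ by at
most $AK\rho^2|\cF_i^*|$.
\item A term with $j<i$ is at most $A^{i-j+1}K|\cF_j^*|$, because $\cF_i$ is
a bounded bilinear map on $\cM_i$.
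\end{itemize}
With \eqref{diag}, the new value of $\mathcal N$ is at most
$AK(\rho+M^{-1/5})\mathcal N\le\mathcal N/2$.

Repeating the correction and passing to the limit gives (3). By
\eqref{move}, stage $k$ changes $\mu_l$ by at most $AKM^{-1/4}\rho^{k-l}$.
The same bound holds for the sum of the constants of the corrections
$\tau^l$. The sum over all $k\ge l$ is $O(KM^{-1/4})=o(M^{-1/5})$. So (2)
holds throughout, and the induction is complete.

The densities $\mu_k$ obtained at the ends of the stages are nonnegative and
have integral $1$. Along a subsequence they converge weakly to a probability
measure $\mu$, and their external fields converge to some $s$. The support
of $\mu$ is
$$
E_0=\bigcap_j\bigcup_{Q\in\cD_j}2Q .
$$
Refinements preserve the mass in each ball. So
$\mu(2Q)\asymp\Theta_jr^{2j}$ for $Q\in\cD_j$, and $E_0$ has zero volume.

\subsection{Proof of $\gamma_{1\cL}(E)>0$ and $\alpha_{1\cL}(E)>0$}\label{s43}

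Let $Q\in\cD_j$. Use (3) with constant $\psi$. The interior part vanishes
because $\nabla\Phi$ is odd. In the limit, the exterior field
$F^{-1}T(\mu|_{\R^3\setminus2Q})+s$ has $\mu$-mean zero on $2Q$. By
\eqref{count}, its gradient on $3Q$ is at most $A(\delta)$ in the units of
$Q$. So it is itself at most $A(\delta)$ there. Outside the balls $3Q'$,
where $Q'$ runs over the children of $Q$, the interior field obeys the same
bound. Applying this to the descendants of $Q$ as well, we get in the
original units
\begin{equation}\label{fin}
|F^{-1}T\mu+s|\le A(\delta)\,\Theta_j\quad\text{on }3Q\setminus E_0 .
\end{equation}
Thus $u=\Phi*\mu$ is Lipschitz. If $\Theta_j\to0$, then $T\mu$ extends
continuously to $E_0$ with the value $-Fs$, and $u\in C^1(\R^3)$.

For $N\ge3$ put $E=E_0\times[0,1]^{N-3}$, and regard $u$ as a function on
$\R^N$. Take a nonnegative
$\varphi\in C_0^\infty(\R^3\times(0,1)^{N-3})$ that does not vanish
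identically on $E$. With $\Phi_N$ the fundamental solution in $\R^N$, the
Vitushkin localization
$$
\Phi_N*(\varphi\cL u)=\varphi u-\Phi_N*([\cL,\varphi]u)
$$
is Lipschitz, and it is $C^1$ if $u$ is. The distribution $\varphi\cL u$ is a
nonzero positive measure on $E$. For $\Theta_j=(j+1)^{-1/2}$ we get
$\alpha_{1\cL}(E)>0$. For $\Theta_j=1$ the set $E$ is Ahlfors regular and
$\gamma_{1\cL}(E)>0$.

\subsection{Proof of $\gamma_{1\Delta}(E)=0$}

In both cases $\sum\Theta_j^2=\infty$. Put $d=N-1$. We use the following
result of \cite{DT}. If a compact set $E\subset\R^N$ has
$\gamma_{1\Delta}(E)>0$, then it carries a nonzero measure $\sigma$ with
$\sigma(B(x,t))\le t^d$ and
\begin{equation}\label{DT}
\iint_0^\infty\Big(\inf_L\int_{B(x,t)}\frac{\dist(y,L)^2}{t^{d+2}}\,
d\sigma(y)\Big)\frac{\sigma(B(x,t))}{t^d}\,\frac{dt}t\,d\sigma(x)<\infty ,
\end{equation}
where $L$ runs over hyperplanes.

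Suppose that our set carries such a measure. Partition $[0,1]^{N-3}$ into
cubes of side $r^j$. Their products with the sets $E_0\cap2Q$,
$Q\in\cD_j$, are the {\it cells} of generation $j$. For such a cell put
$W(C)=\sigma(C)^3r^{-2dj}$, and let $W_j=\sum_CW(C)$. The growth condition
shows that the $W_j$ are bounded. There are at most $A\Theta_j^{-1}r^{-dj}$
cells, so H\"older's inequality gives $W_j\ge\kappa\|\sigma\|^3\Theta_j^2$.

Call $C$ {\it flat} if at least half of its mass lies within $r^{j+1}$ of a
hyperplane. This part of $C$ is covered by $A(Rr)^{-d}$ balls of radius
$Rr^{j+1}$. By the separation of the children, each of them meets at most
$AR^{N-3}$ cells of the next generation. So half of the mass lies in at most
$AR^{-2}r^{-d}$ subcells $C'$. For large $\la$, H\"older's inequality gives
$$
\sum_{C'\subset C}W(C')\ge\kappa R^4W(C)\ge2W(C).
$$
Hence the flat cells contribute at most $W_{j+1}/2$ to $W_j$. A cell that is
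not flat contributes at least $\kappa r^2W(C)$ to the part of \eqref{DT} with
$x\in C$ and $t\asymp r^j$. Therefore the partial sums of
$\sum(W_j-W_{j+1}/2)$ are bounded above. As the $W_j$ are bounded,
$\sum W_j<\infty$. This contradicts $\sum\Theta_j^2=\infty$, and Theorem
\ref{th1} is proved. \qed

\section{$C^1$-approximation for classes of functions.}

{\it Proof of Theorem \ref{th2}.} Take $E$ from Theorem \ref{th1}(a) and a
potential $u\in C^1(\R^N)$ with $\Spt\cL u\subset E$ and
$\langle\cL u,1\rangle=1$. Let $B\supset E$ be an open ball. Since $E$ is
nowhere dense, there are open balls $B_i$ with disjoint closures in
$B\setminus E$ that accumulate exactly on $E$. Their radii $r_i$ can be
chosen with $\sum r_i^{N-1}$ as small as we wish. Put
$X=\overline B\setminus\bigcup B_i$. Then $E\subset\pa X$, so
$u\in C^1_\cL(X)$.

If $\cL f=0$ near $X$, the conormal flux of $f$ through $\pa B$ is the sum of
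its fluxes through finitely many spheres $\pa B_i$. It is therefore at most
$A\|\nabla f\|_\infty\sum r_i^{N-1}$. This inequality passes to
$\mathcal A^1_\cL(X)$. It fails for $u$, whose flux is $1$, when
$\sum r_i^{N-1}$ is small.

For the Laplacian we use two known results. The capacity $\alpha_{1\Delta}$
is semiadditive \cite{RT}. Also, $\mathcal A^1_\Delta(X)=C^1_\Delta(X)$
provided that
$\alpha_{1\Delta}(D\setminus X^\circ)\le A\alpha_{1\Delta}(D\setminus X)$ for
all open balls $D$ \cite[Theorem 6.1]{P90}. The set $D\setminus X^\circ$ is
covered by $E$, $D\setminus B$ and $D\cap\bigcup\overline B_i$. The first has
capacity zero. A distribution with compact support in the second is moved
into $D\setminus X$ by a slight dilation about the center of $B$. A compact
subset of the third meets only finitely many $\overline B_i$. A distribution
supported on it is moved into $D\setminus X$ by contracting each of its
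pieces slightly towards the center of the corresponding ball. Both operations
change a $C^1$ potential arbitrarily little in $C^1$. So each of the three
sets has capacity at most $\alpha_{1\Delta}(D\setminus X)$, and the criterion
applies. \qed

\medskip
Our construction needs $\cL$ to be close to a hyperbolic operator. It remains
open to describe exactly the operators in $\R^N$, $N\ge3$, for which
\eqref{conj} holds.

\end{document}
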